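\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vf}{\vc{F}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\vPi}{\boldsymbol{\Pi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iTO}{\int_0^T\!\!\!\int_\Omega}
\newcommand{\pf}{\noindent{\it Proof.~}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}

\title{Weak solutions for heat-conducting compressible mixtures:\\
a construction with a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

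\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of Mucha,
Pokorn\'y and Zatorska on global weak solutions to the compressible
Navier--Stokes--Fourier system coupled with Maxwell--Stefan diffusion on the
three-dimensional torus. The approximate problem is a finite system of ordinary
differential equations. It satisfies exact versions of the energy, entropy and
Bresch--Desjardins identities, so the weak solution is reached in one limit
passage.

\section{Introduction}

A gas composed of several reacting species is described by the balances of mass,
momentum and energy, together with one mass balance for each species. If the
molar masses differ, the pressure depends on the composition, and a
thermodynamically consistent model includes cross-diffusion, driven partly by
the pressure gradient \cite{VG}. Such fluxes involve the gradient of the density,
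which the continuity equation does not control.

Mucha, Pokorn\'y and Zatorska \cite{MPZ} constructed global weak solutions of
such a model for large data. They obtained the missing gradient from the
Bresch--Desjardins (B-D) identity \cite{BDL,BD}, which holds for a viscosity
proportional to the density, and they excluded vacuum by the cold pressure of
\cite{BD}. The aim of this paper is to prove their theorem by a much shorter
construction.

Let us recall some related results. Without fluid motion, global weak solutions
of the Maxwell--Stefan equations were found by J\"ungel and Stelzer \cite{JS} in
the isothermal case, and by Helmer and J\"ungel \cite{HJ} with heat conduction.
For compressible mixtures, isothermal flows were studied by Zatorska \cite{Z1}
and Druet \cite{Dr}, and steady flows by Bul\'\i\v{c}ek, J\"ungel, Pokorn\'y and
Zamponi \cite{BJPZ}. The sequential stability of a model close to the present
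one is due to Zatorska \cite{Z2}.

The main obstacle is to find approximations which respect all the a priori
estimates. The B-D identity requires testing the momentum equation by
$\nabla\log\vr$, and this function does not lie in the usual Galerkin space. In
\cite{MPZ}, following \cite{BDC}, the identity is therefore derived only after
the Galerkin limit, and six parameters are removed one after another. Bresch,
Desjardins and Zatorska \cite{BDZ} simplified the construction for one barotropic
fluid by means of an augmented system, which still needs four successive limits.
We know of no proof of the theorem of \cite{MPZ} which avoids such a hierarchy.

Our starting point is the following observation. Let the density $\vr$ and the
\emph{momentum} $\vm=\vr\vu$ be trigonometric polynomials of degree at most $N$.
Then the continuity equation $\pt\vr+\Div\vm=0$ can be imposed exactly. Test the
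momentum equation by $\vphi/\vr$, where $\vphi$ is a polynomial of the same kind.
Then both
\[
\vu=\frac{\vm}{\vr}\qquad\mbox{and}\qquad\nabla\log\vr=\frac{\nabla\vr}{\vr}
\]
are admissible test functions. If the inverse temperature and the relative
chemical potentials are polynomials too, the entropy balance is also exact. We
thus need no diffusion in the continuity equation, no parabolic theory and no
fixed point argument, and $\vr_k>0$, $\sum_k\vr_k=\vr$ hold by construction. The
price is that the test functions depend on the solution, so the consistency of
the scheme must be proved. This is done in Section \ref{S:cons}.

Several ingredients are borrowed. Egger \cite{Eg} used the density and the mass
flux as Galerkin unknowns, with the momentum equation divided by $\vr$, to
preserve energy in finite element schemes for flows in pipes. The use of entropy
variables follows \cite{JS}, and their splitting into the total density and
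relative chemical potentials can be found in \cite{BoDr}. Up to its scaling, our
high-order term in the momentum equation is that of \cite{BDC,MPZ}, and the
relaxation term in the species equations is modelled on one from \cite{MPZ}. The
a priori estimates are in substance those of \cite{BD,Z2,MPZ}; we prove all of
them here. What we believe to be new is the Galerkin scheme with an exact B-D
identity and the proof of its consistency. Only textbook facts of real analysis
are used without proof.

Let $\Omega=\mathbb{T}^3$, with period $2\pi$ for definiteness, and let
$\Omega_T=(0,T)\times\Omega$. The system reads
\begin{equation}\label{sys}
\left.\begin{array}{r}
\pt\vr+\Div(\vr\vu)=0\\[1mm]
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\vc{S}+\nabla\pi=\vc{0}\\[1mm]
\pt E+\Div\big((E+\pi)\vu-\vc{S}\vu+\vc{Q}\big)=0\\[1mm]
\pt\vr_k+\Div(\vr_k\vu+\vf_k)=\vr\vt\omega_k,\quad k=1,\dots,n
\end{array}\right\}\quad\mbox{in }\Omega_T .
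\end{equation}
The unknowns are the velocity $\vu$, the temperature $\vt$ and the species
densities $\vr_k$, whose sum is $\vr$.

The paper is organized as follows. Section \ref{S:const} contains the
constitutive relations and the main result, Theorem \ref{main}. The approximate
system is introduced in Section \ref{S:app} and solved in Section \ref{S:ode}.
We derive the B-D estimate in Section \ref{S:BD}, prove consistency in Section
\ref{S:cons} and pass to the limit in Section \ref{S:lim}. Section \ref{S:data}
shows that two conditions on the data, which are tacit in \cite{MPZ}, cannot be
omitted.

\section{Constitutive relations. Main result}\label{S:const}

All constitutive functions admitted in \cite{MPZ} satisfy the assumptions below.
By $c$ we denote a generic positive constant.

\subsection{Pressure and energy}

Given molar masses $m_k>0$ and $\beta>0$, we put
\[
\pi=\pi_c(\vr)+\pi_h,\qquad \pi_h=\pi_m+\frac\beta3\vt^4,\qquad
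\pi_m=\sum_kp_k,\qquad p_k=\frac{\vt\vr_k}{m_k}.
\]
The cold pressure $\pi_c\in C^1(0,\infty)$ satisfies
$\pi_c'(\vr)=c_1\vr^{-\gamma^--1}$ for $\vr\le1$ and
$\pi_c'(\vr)=c_2\vr^{\gamma^+-1}$ for $\vr>1$, with $c_1,c_2>0$. The total energy
is
\[
E=\frac12\vr|\vu|^2+P(\vr)+W,\qquad W=\vr\vt+\beta\vt^4,\qquad
P(\vr)=\vr e_c(\vr),\qquad \vr^2e_c'(\vr)=\pi_c(\vr).
\]
Thus $\vr P'-P=\pi_c$ and $P''=\pi_c'/\vr>0$. For the exponents in Theorem
\ref{main}, the functions
\[
G=\vr^{\gamma^+}+\vr^{-\gamma^-}\ge1,\qquad Z=G+\vt^4
\]
satisfy
\begin{equation}\label{growth}
G\le c\,\vr\pi_c'(\vr),\qquad c^{-1}G-c\le P,\qquad
\vr+W+|P|+|\pi|\le cZ.
\end{equation}

\subsection{Diffusion fluxes}

Let $Y_k=\vr_k/\vr$. The Maxwell--Stefan law with the matrix
$C_{kl}=\delta_{kl}-Y_k$ of \cite{MPZ} takes the form
\begin{equation}\label{flux}
\vf_k=-\frac{C_0(\vr,\vt)}{\pi_m}\big(\nabla p_k-Y_k\nabla\pi_m\big),
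\end{equation}
where $C_0$ is continuous and $c^{-1}\vr(1+\vt)\le C_0\le c\vr(1+\vt)$. In
particular,
\begin{equation}\label{flux2}
\sum_k\vf_k=\vc{0},\qquad
\frac1c\,\frac{\vt}{1+\vt}\le\frac{\pi_m}{C_0}\le c\,\frac{\vt}{1+\vt}.
\end{equation}

\subsection{Heat flux and stress tensor}

We write $\vc{D}(\vu)$ and $\vc{A}(\vu)$ for the symmetric and antisymmetric
parts of $\nabla\vu$. With $\kappa_0>0$, we take
\[
\vc{Q}=\vt\sum_k\frac{\vf_k}{m_k}-\kappa\nabla\vt,\qquad
\kappa=\kappa_0+\vr+\vr\vt^2+\beta\vt^B,\qquad \vc{S}=2\vr\vc{D}(\vu).
\]
The total fluxes of momentum and energy are denoted by
\[
\vPi=\vr\vu\otimes\vu-\vc{S}+\pi\vc{I},\qquad
\vc{J}=(E+\pi)\vu-\vc{S}\vu+\vc{Q}.
\]

\subsection{Entropy and production rates}

The entropy and the Gibbs functions are
\[
\vr s=\vr\log\vt+\frac{4\beta}3\vt^3-\sum_k\frac{\vr_k}{m_k}\log\frac{\vr_k}{m_k},
\qquad g_k=\vt(1-\log\vt+\mu_k),\qquad
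\mu_k=\frac1{m_k}\Big(1+\log\frac{\vr_k}{m_k}\Big).
\]
The rates $\omega_k(\vr_1,\dots,\vr_n)$ are bounded and continuous on
$[0,\infty)^n$. They satisfy $\sum_k\omega_k=0$ and, when all $\vr_k$ are
positive, $\sum_kg_k\omega_k\le0$. Hence
\begin{equation}\label{chem}
\sum_k\mu_k\omega_k\le0 .
\end{equation}

\subsection{Weak formulation and the main result}

As in \cite{MPZ}, a weak solution consists of functions $\vr_k\ge0$,
$\vr=\sum_k\vr_k>0$, $\vt>0$ (a.e.\ in $\Omega_T$) and $\vu$ in the class
\begin{equation}\label{class}
\begin{gathered}
\vr\in L^\infty(0,T;L^{\gamma^+}),\quad \vr^{-1}\in L^\infty(0,T;L^{\gamma^-}),
\quad\sqrt\vr\,\vu\in L^\infty(0,T;L^2),\quad \sqrt\vr\,\nabla\vu\in L^2(\Omega_T),\\
\vt\in L^\infty(0,T;L^4),\qquad
\vt,\ \vt^{B/2},\ \sqrt{\vr_k}\in L^2(0,T;W^{1,2}),
\end{gathered}
\end{equation}
such that the continuity equation holds a.e.\ in $\Omega_T$ and
\begin{align}
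&\iTO\big(\vr\vu\cdot\pt\vphi+\vPi:\nabla\vphi\big)+\iO\vm^0\cdot\vphi(0)=0,
\label{wm}\\
&\iTO\big(E\pt\phi+\vc{J}\cdot\nabla\phi\big)+\iO E^0\phi(0)=0,\label{we}\\
&\iTO\big(\vr_k\pt\phi+(\vr_k\vu+\vf_k)\cdot\nabla\phi+\vr\vt\omega_k\phi\big)
+\iO\vr_k^0\phi(0)=0\label{ws}
\end{align}
for all smooth $\vphi$, $\phi$ vanishing at $t=T$. Here $E^0$ is the energy of
the initial data.

\begin{thm}\label{main}
Let $\gamma^+>3$, $\gamma^->\frac{5\gamma^+-3}{\gamma^+-3}$ (so that
$\gamma^->5$), $B\ge8$ and $T>0$. Suppose that $\vr_k^0\ge0$,
$\vr^0=\sum_k\vr_k^0$, $\vt^0\ge0$,
\begin{gather}
\vr^0\in L^{\gamma^+}(\Omega),\quad \frac1{\vr^0}\in L^{\gamma^-}(\Omega),\quad
\frac{|\vm^0|^2}{\vr^0}\in L^1(\Omega),\quad\vt^0\in L^4(\Omega),\label{d1}\\
\nabla\sqrt{\vr^0}\in L^2(\Omega),\qquad\vr^0\log\vt^0\in L^1(\Omega).\label{d2}
\end{gather}
Then \eqref{sys} has a weak solution. In particular, $\vr>0$ and $\vt>0$ a.e.\ in
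$\Omega_T$. Moreover, $\sqrt\vr\in L^\infty(0,T;W^{1,2})$, and all the fluxes,
including $\kappa\nabla\vt$, belong to $L^r(\Omega_T)$ for some $r>1$.
\end{thm}

\begin{rmk}\rm
Conditions \eqref{d2} say that the B-D functional and the entropy are initially
finite. They are not listed in Theorem 1 of the January 2014 version of
\cite{MPZ}, but its proof uses both, since it integrates the two balances from
$t=0$. (Section 3 there even bounds $\vt^0$ away from zero.) By Proposition
\ref{counter} below, the statement becomes false if either condition is deleted.
The range of $\gamma^\pm$ and $B$ is that of \cite{MPZ}, while \eqref{d1} is
weaker than the conditions $\vr^0\in L^{5\gamma^+/3}$,
$1/\vr^0\in L^{(5\gamma^--1)/3}$ imposed there.
\end{rmk}

\section{Approximation}\label{S:app}

Let $X_N$ be the space of real trigonometric polynomials with frequencies
$|\xi|\le N$. We put
\[
\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2(\Omega)},\qquad \Lambda=(1-\Delta)^2,\qquad
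(f,g)_4=\iO\Lambda f\cdot\Lambda g,
\]
and we write $L^2H^s$ for $L^2(0,T;W^{s,2}(\Omega))$.

\head{The unknowns.} The phase space is the open set
\[
\mathcal{O}_N=\big\{(\vr,\vm,b,q)\in X_N\times X_N^3\times X_N\times X_N^n:\
\min\vr>0,\ \min b>0\big\}.
\]
The physical variables are recovered by
\begin{equation}\label{var}
\vu=\frac\vm\vr,\qquad\vt=\frac1b,\qquad
\vr_k=m_k\exp\big(m_k(q_k+\zeta)-1\big),
\end{equation}
where $\zeta=\zeta(\vr,q)$ is fixed by $\sum_k\vr_k=\vr$. As a function of
$\zeta$, this sum has a positive derivative and range $(0,\infty)$. So $\zeta$ is
well defined and smooth. Note that $\mu_k=q_k+\zeta$.

\head{The equations.} For $\ep\in(0,1]$ we set
\[
\vc{R}=\pt\vm+\Div\vPi,\qquad \vc{M}=\vm+\ep\nabla\vr,\qquad
\mathcal{H}=2\vr|\vc{D}(\vu)|^2+\ep^9|\Lambda\vm|^2 .
\]
We look for a $C^1$ curve in $\mathcal{O}_N$ such that, for all $\vphi\in X_N^3$,
$\phi\in X_N$ and $k=1,\dots,n$,
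\begin{align}
\pt\vr+\Div\vm&=0,\label{a1}\\
\iO\vc{R}\cdot\frac\vphi\vr+\ep^9(\vc{M},\vphi)_4&=0,\label{a2}\\
\iO\big(\pt W\,\phi-(W\vu+\vc{Q})\cdot\nabla\phi\big)
&=\iO(\mathcal{H}-\pi_h\Div\vu)\phi,\label{a3}\\
\iO\big(\pt(\vr_k+\ep q_k)\,\phi-(\vr_k\vu+\vf_k)\cdot\nabla\phi\big)
&=\iO\vr\vt\omega_k\phi.\label{a4}
\end{align}

\head{The initial data.} They are supplied by the next lemma.

\begin{lemma}\label{L:data}
There are points $(\vr^0_j,\vm^0_j,b^0_j,q^0_j)\in\bigcup_N\mathcal{O}_N$,
$j\in\mathbb{N}$, for which $\vr_k$, $\vm$, $E$, $|\nabla\sqrt\vr|^2$ and
$\vr\log\vt$ converge in $L^1(\Omega)$ to the corresponding functions of the data.
\end{lemma}

\pf We make three successive approximations. First add $\delta\in(0,1)$ to each
$\vr^0_k$ and to $\vt^0$. The listed quantities converge as $\delta\to0$ by
dominated convergence, because
$|\log(\vt^0+\delta)|\le\min\{|\log\vt^0|,|\log\delta|\}+\vt^0$.

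Next, with $\delta$ fixed, mollify $\vr_k$, $\vm$ and $\vt$. The function
$1+Z+(|\vm|^2+|\nabla\vr|^2)/\vr$ dominates all the listed quantities up to a
constant depending on $\delta$, and it is convex in $(\vr,\nabla\vr,\vm,\vt)$. By
Jensen's inequality its value on the mollified data is at most its own
mollification, which converges in $L^1$. So Vitali's theorem applies.

Now $\vr$, $\vm$, $b=1/\vt$ and $q_k=\mu_k$ are smooth, and we approximate them in
$C^1(\Omega)$ by their Fourier sums. $\Box$

\medskip
To the $j$-th datum we attach a number $\ep=\ep_j\in(0,1/j]$ such that
\begin{equation}\label{eps}
\ep\big(\|\vr^0_j\|_4^2+\|q^0_j\|_0^2\big)\le1 .
\end{equation}
We consider only those $N$ for which this datum lies in $\mathcal{O}_N$, and we
usually omit the index $j$. \emph{From now on $c$ is independent of $j$ and $N$,
while $K$ may depend on $j$ but not on $N$.}

\begin{thm}\label{T:ode}
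For all such $j$ and $N$, problem \eqref{a1}--\eqref{a4} with the $j$-th datum has
a solution in $C^1([0,T];\mathcal{O}_N)$.
\end{thm}

\section{Solvability of the approximate system}\label{S:ode}

\subsection{Local solution}

Equation \eqref{a1} gives $\pt\vr\in X_N$. Equation \eqref{a2} determines
$\pt\vm$, since the form $\iO|\vphi|^2/\vr$ is positive definite. Equation
\eqref{a3} determines $\pt b$, since
$\pt W=\vt\pt\vr-(\vr\vt^2+4\beta\vt^5)\pt b$. Finally, with $a_k=m_k\vr_k$,
\[
\pt\vr_k=a_k\Big(\pt q_k+\frac{\pt\vr-\sum_la_l\pt q_l}{\sum_la_l}\Big).
\]
Hence $\pt q$ enters \eqref{a4} through the quadratic form
\[
y\mapsto\iO\Big(\ep|y|^2+\sum_ka_ky_k^2-\frac{(\sum_ka_ky_k)^2}{\sum_ka_k}\Big),
\qquad y\in X_N^n,
\]
which is positive definite by the Cauchy--Schwarz inequality. We therefore have
an ordinary differential equation with a continuous right-hand side on
$\mathcal{O}_N$. Peano's theorem gives a solution, and it can be continued as long
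as it stays in a compact subset of $\mathcal{O}_N$. All its fields are smooth in
$x$, and \eqref{a1} holds pointwise. This justifies the calculations below.

\subsection{Energy estimate}

By \eqref{a1}, $\pt P+\Div(P\vu)=-\pi_c\Div\vu$. Consequently
\[
\vc{R}\cdot\vu=\pt(E-W)+\Div\big((E-W+\pi)\vu-\vc{S}\vu\big)
+2\vr|\vc{D}(\vu)|^2-\pi_h\Div\vu .
\]
Combining this with \eqref{a3}, we get
\begin{equation}\label{locE}
\Dt\iO E\phi-\iO\vc{J}\cdot\nabla\phi
=\iO\big(\vc{R}\cdot\vu+\ep^9|\Lambda\vm|^2\big)\phi\qquad\mbox{for }\phi\in X_N .
\end{equation}
Another consequence of \eqref{a1} is
\begin{equation}\label{cross}
(\vm,\nabla\vr)_4=\frac12\Dt\|\vr\|_4^2 .
\end{equation}
Take $\phi=1$ in \eqref{locE} and $\vphi=\vm$ in \eqref{a2}. It follows that
$\iO E+\frac12\ep^{10}\|\vr\|_4^2$ is constant in time. By \eqref{growth},
\eqref{eps} and Lemma \ref{L:data},
\begin{equation}\label{energy}
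\iO\big(\vr|\vu|^2+Z\big)+\ep^{10}\|\vr\|_4^2\le c .
\end{equation}

\subsection{Entropy estimate}

The choice $\phi=b=1/\vt$ in \eqref{a3} yields
\[
\Dt\iO\Big(\vr\log\vt+\frac{4\beta}3\vt^3\Big)+\iO\frac{\pi_m}\vt\Div\vu
=\iO\Big(\frac{\mathcal{H}}\vt+\kappa|\nabla\log\vt|^2
-\sum_k\frac{\vf_k}{m_k}\cdot\nabla\log\vt\Big).
\]
Next take $\phi=q_k$ in \eqref{a4} and sum over $k$. In the terms without $\ep$ we
may replace the test function $q_k$ by $\mu_k=q_k+\zeta$. Indeed, the
contribution of $\zeta$ vanishes by \eqref{a1}, $\sum_k\vf_k=\vc{0}$ and
$\sum_k\omega_k=0$. Since $\sum_k\vr_k\nabla\mu_k=\nabla(\pi_m/\vt)$, we obtain
\[
\Dt\iO\Big(\sum_k\frac{\vr_k}{m_k}\log\frac{\vr_k}{m_k}+\frac\ep2|q|^2\Big)
+\iO\frac{\pi_m}\vt\Div\vu
=\iO\sum_k\big(\vf_k\cdot\nabla\mu_k+\vr\vt\omega_k\mu_k\big).
\]
By \eqref{flux},
\[
\nabla\mu_k+\frac{\nabla\log\vt}{m_k}=\frac{\nabla p_k}{\vt\vr_k}
=\frac{\nabla\pi_m}{\vt\vr}-\frac{\pi_m\vf_k}{C_0\vt\vr_k}.
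\]
We subtract the two balances and use \eqref{flux2} and \eqref{chem}. This gives
\[
\Dt\iO\Big(\vr s-\frac\ep2|q|^2\Big)\ge\frac1c\iO\sigma,\qquad
\sigma:=\kappa|\nabla\log\vt|^2+\sum_k\frac{|\vf_k|^2}{(1+\vt)\vr_k}.
\]
The initial value of the integral on the left is bounded, by Lemma \ref{L:data}
and \eqref{eps}. Also $\vr s\le cZ-\vr|\log\vt|$. Hence, by \eqref{energy},
\begin{equation}\label{entropy}
\iO\big(\vr|\log\vt|+\ep|q|^2\big)(t)+\int_0^t\!\!\iO\sigma\le c .
\end{equation}

\subsection{Global in time existence}

If $f>0$, $\|\nabla f\|_{L^\infty}\le A$ and $\iO f^{-3}\le A$, then $f$ is bounded
below by a positive constant depending only on $A$. Indeed,
$f(x)\le f(x_0)+A|x-x_0|$ at a minimum point $x_0$, and $|x|^{-3}$ is not
integrable near the origin. Since $W^{4,2}\subset W^{1,\infty}$, estimate
\eqref{energy} therefore gives
\begin{equation}\label{lower}
\|\vr\|_{W^{1,\infty}}+\|1/\vr\|_{L^\infty}\le K .
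\end{equation}
Now \eqref{energy} and \eqref{entropy} bound $\|\vm\|_0$, $\|q\|_0$ and
$\iO|\log b|$ by $K$. On $X_N$ we have
$\|\nabla b\|_{L^\infty}\le c_N\|b\|_{L^\infty}$, so $b\ge\frac12\max b$ on a ball
whose radius depends only on $N$. Thus $\max b$ is bounded, and so is $\nabla b$.
As $\iO b^{-3}=\iO\vt^3\le c$, the function $b$ is also bounded away from zero.
The solution stays in a compact subset of $\mathcal{O}_N$, which proves Theorem
\ref{T:ode}. $\Box$

\section{Derivation of the B-D estimate}\label{S:BD}

We shall use H\"older's inequality in the form
\begin{equation}\label{holder}
\iTO f\,g^{2/3}\le\|f\|_{L^1(0,T;L^3)}\,\|g\|^{2/3}_{L^\infty(0,T;L^1)},
\qquad f,g\ge0 .
\end{equation}

\head{Temperature estimates.} The form of $\kappa$ and $B\ge8$ give
\begin{equation}\label{kappa}
|\nabla\vt|^2+|\nabla\vt^4|^2+|\nabla\vt^{B/2}|^2\le c\sigma,\qquad
\vr(1+\vt)\le2\kappa .
\end{equation}
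By \eqref{energy}, at each time $\vt\le c$ on at least half of $\Omega$. So the
Poincar\'e and Sobolev inequalities bound $\vt^{B/2}$ in $L^2H^1$ and $\vt^B$ in
$L^1(0,T;L^3)$. Taking $f=\vt^B$ and $g=\vt^4$ in \eqref{holder}, we get
\begin{equation}\label{temp}
\iTO\vt^{B+8/3}\le c,\qquad\mbox{where }B+\tfrac83\ge\tfrac{32}3 .
\end{equation}

\head{Estimate of the viscous dissipation.} By Young's inequality,
\[
|\pi_h\Div\vu|\le\vr|\vc{D}(\vu)|^2+c\big(\vr\vt^2+\vt^8/\vr\big)
\le\tfrac12\mathcal{H}+c\big(G+\vt^{32/3}\big).
\]
Thus \eqref{a3} with $\phi=1$, together with \eqref{energy} and \eqref{temp},
yields
\begin{equation}\label{visc}
\iTO\big(\mathcal{H}+|\pi_h\Div\vu|\big)\le c .
\end{equation}

\head{Estimate of the pressure gradient.} The following inequalities are
pointwise.

\begin{lemma}\label{L:press}
With $\vc{z}=\nabla\log\vr$,
\[
\nabla\pi\cdot\vc{z}\ge c^{-1}G|\vc{z}|^2-c\sigma,\qquad
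|\nabla\sqrt{\vr_k}|\le c\big(|\nabla\sqrt\vr|+\sqrt\sigma\big).
\]
\end{lemma}

\pf Rewrite \eqref{flux} as
\begin{equation}\label{inv}
\vt\nabla\vr_k=m_kY_k\nabla\pi_m-\vc{w}_k,\qquad
\vc{w}_k=m_k\frac{\pi_m}{C_0}\vf_k+\vr_k\nabla\vt .
\end{equation}
By \eqref{flux2} and \eqref{kappa},
$|\vc{w}_k|\le c\,\vt\sqrt{\vr_k\sigma/(1+\vt)}$. Summation over $k$ gives
\begin{equation}\label{inv2}
\bar m\nabla\pi_m=\vr\vt\vc{z}+\sum_k\vc{w}_k,\qquad
\bar m=\sum_km_kY_k\in[\min_km_k,\max_km_k].
\end{equation}
Hence
$\bar m\nabla\pi_m\cdot\vc{z}\ge\vr\vt|\vc{z}|^2-c\sqrt{\vr\vt\sigma}\,|\vc{z}|
\ge-c\sigma$. Moreover,
$\nabla\pi_c\cdot\vc{z}=\vr\pi_c'|\vc{z}|^2\ge c^{-1}G|\vc{z}|^2$ and
$|\nabla\vt^4\cdot\vc{z}|\le c\sqrt{\sigma G}\,|\vc{z}|$. Young's inequality gives
the first claim. Inserting \eqref{inv2} into \eqref{inv}, we find
$|\nabla\vr_k|\le c(Y_k|\nabla\vr|+\sqrt{\vr_k\sigma})$. Division by
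$\sqrt{\vr_k}$ gives the second. $\Box$

\begin{lemma}\label{L:BD}
We have
\begin{equation}\label{BD}
\sup_{t\le T}\iO|\nabla\sqrt\vr|^2
+\iTO\Big(\vr|\nabla\vu|^2+|\nabla\sqrt G|^2+\sum_k|\nabla\sqrt{\vr_k}|^2\Big)
+\ep^9\|\vm\|^2_{L^2H^4}+\ep^{10}\|\vr\|^2_{L^2H^5}\le c .
\end{equation}
\end{lemma}

\pf Let $D_t=\pt+\vu\cdot\nabla$. Differentiating $D_t\log\vr=-\Div\vu$, we obtain
$\vr D_tz_i=-\sum_l\partial_l(\vr\,\partial_iu_l)$. Therefore
$\vc{v}=\vu+2\vc{z}$ satisfies
\[
\vr D_t\vc{v}-\Div\big(2\vr\vc{A}(\vu)\big)+\nabla\pi=\vc{R}.
\]
We multiply this by $\vc{v}$ and integrate, noting that
$\vc{A}(\vc{v})=\vc{A}(\vu)$. Since $\vr\vc{v}=\vm+2\nabla\vr\in X_N^3$, equation
\eqref{a2} gives
\[
\iO\vc{R}\cdot\vc{v}=-\ep^9(\vm+\ep\nabla\vr,\vm+2\nabla\vr)_4 .
\]
With \eqref{cross} we arrive at the B-D identity
\begin{multline*}
\Dt\Big[\iO\Big(\frac12\vr|\vc{v}|^2+P\Big)
+\ep^9\Big(1+\frac\ep2\Big)\|\vr\|_4^2\Big]
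+2\iO\big(\vr|\vc{A}(\vu)|^2+\nabla\pi\cdot\vc{z}\big)\\
+\ep^9\|\vm\|_4^2+2\ep^{10}\|\nabla\vr\|_4^2=\iO\pi_h\Div\vu .
\end{multline*}
The bracket is bounded at $t=0$, by Lemma \ref{L:data} and \eqref{eps}. Integrate
in time and use \eqref{energy}, \eqref{entropy}, \eqref{visc} and Lemma
\ref{L:press}. Since $|\nabla\sqrt G|\le c\sqrt G\,|\vc{z}|$ and
$\|\vr\|_5^2=\|\vr\|_4^2+\|\nabla\vr\|_4^2$, this gives \eqref{BD}. $\Box$

\medskip
By H\"older's inequality, \eqref{energy} and \eqref{BD} imply
\begin{equation}\label{Pi}
\|\vPi\|_{L^2(0,T;L^1)}\le c .
\end{equation}
Comparison of the Fourier symbols shows that
\[
\|\vr\|_4^2\le\ep^2\|\vr\|_5^2+\ep^{-8}\|\vr\|_0^2,\qquad
\|\vm\|_3^2\le\ep\|\vm\|_4^2+\ep^{-5}\|\vm\|_{-2}^2 .
\]
Here $\|\vr\|_0\le c$ and $\|\vm\|_{-2}\le c\|\vm\|_{L^1}\le c$. Together with
\eqref{BD}, this yields
\begin{equation}\label{small}
\|\vm\|_{L^2H^4}+\|\vc{M}\|_{L^2H^4}\le c\ep^{-9/2},\qquad
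\|\vr\|_{L^2H^4}+\|\vm\|_{L^2H^3}\le c\ep^{-4},\qquad
\|\nabla\vr\|_{L^2H^4}\le c\ep^{-5}.
\end{equation}

\section{Consistency of the approximation}\label{S:cons}

We first show that \eqref{a2} almost holds for test functions outside $X_N^3$.

\begin{lemma}\label{L:trunc}
For every vector field $\vc{f}\in L^2H^4$,
\begin{equation}\label{trunc}
\int_0^T\Big|\iO\vc{R}\cdot\frac{\vc{f}}\vr+\ep^9(\vc{M},\vc{f})_4\Big|\,dt
\le\frac KN\,\|\vc{f}\|_{L^2H^4}.
\end{equation}
\end{lemma}

\pf By \eqref{lower} and $W^{3,2}\subset W^{1,\infty}$, every vector field
$\vc{g}\in W^{3,2}$ satisfies
\begin{equation}\label{dual}
\Big|\iO\vPi:\nabla\frac{\vc{g}}\vr\Big|\le K\|\vPi\|_{L^1}\|\vc{g}\|_3 .
\end{equation}
Take $\vphi=\pt\vc{M}=\pt\vm-\ep\nabla\Div\vm$ in \eqref{a2}. As
$\|\vphi\|_3\le cN^3\|\vphi\|_0$ on $X_N^3$, we get
\[
\iO\frac{|\pt\vc{M}|^2}\vr+\frac{\ep^9}2\Dt\|\vc{M}\|_4^2
\le K\big(N^3\|\vPi\|_{L^1}+\|\vm\|_2\big)\|\pt\vc{M}\|_0 .
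\]
The initial datum does not depend on $N$, so $\|\vc{M}(0)\|_4\le K$. Integrating
in time and using \eqref{lower}, \eqref{Pi} and \eqref{small}, we bound
$\pt\vc{M}$ in $L^2(\Omega_T)$ by $KN^3$. Hence also
\begin{equation}\label{dtm}
\|\pt\vm\|_{L^2(\Omega_T)}\le KN^3 .
\end{equation}
Now let $\vc{g}$ be the part of $\vc{f}$ with frequencies $|\xi|>N$. Then
$(\vc{M},\vc{g})_4=0$, $\|\vc{g}\|_0\le N^{-4}\|\vc{f}\|_4$ and
$\|\vc{g}\|_3\le N^{-1}\|\vc{f}\|_4$. By \eqref{a2} with $\vphi=\vc{f}-\vc{g}$ and
by \eqref{dual}, the integrand in \eqref{trunc} equals
\[
\Big|\iO\vc{R}\cdot\frac{\vc{g}}\vr\Big|
\le K\big(N^{-4}\|\pt\vm\|_0+N^{-1}\|\vPi\|_{L^1}\big)\|\vc{f}\|_4 .
\]
It remains to apply \eqref{dtm} and \eqref{Pi}. $\Box$

\head{Choice of $N$.} The constant $K$ in \eqref{trunc} depends only on $j$. We
fix $N=N_j\ge j$ so large that $K/N\le\ep_j^5$. This leaves one sequence of
approximate solutions, indexed by $j$.

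\begin{lemma}\label{L:cons}
For all trigonometric polynomials $\vphi$ and $\phi$, as $j\to\infty$,
\begin{equation}\label{cons}
\Dt\iO\vm\cdot\vphi-\iO\vPi:\nabla\vphi\to0,\qquad
\Dt\iO E\phi-\iO\vc{J}\cdot\nabla\phi\to0\qquad\mbox{in }L^1(0,T).
\end{equation}
\end{lemma}

\pf Here $c$ may depend on $\vphi$ and $\phi$. The first expression is
$\iO\vc{R}\cdot\vphi$. By \eqref{trunc} with $\vc{f}=\vr\vphi$ and by
\eqref{small}, its norm in $L^1(0,T)$ is at most
\[
c\big(\ep^5+\ep^9\|\vc{M}\|_{L^2H^4}\big)\|\vr\|_{L^2H^4}\le c\sqrt\ep .
\]
For large $j$, the second expression is given by \eqref{locE}. By \eqref{trunc}
with $\vc{f}=\phi\vm$, it differs by at most
$c\ep^5\|\vm\|_{L^2H^4}\le c\sqrt\ep$ in $L^1(0,T)$ from
\[
\ep^9\iO\Lambda\vm\cdot\big(\phi\Lambda\vm-\Lambda(\phi\vm)\big)
-\ep^{10}(\nabla\vr,\phi\vm)_4 .
\]
The commutator is a differential operator of order three. So the norm of this
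function in $L^1(0,T)$ is at most
\[
c\big(\ep^9\|\vm\|_{L^2H^3}+\ep^{10}\|\nabla\vr\|_{L^2H^4}\big)\|\vm\|_{L^2H^4}
\le c\sqrt\ep .\qquad\Box
\]

\section{Uniform integrability and passage to the limit}\label{S:lim}

\subsection{Estimates of the fluxes}

\head{Estimate of the density.} By \eqref{energy}, \eqref{BD} and the Sobolev
inequality, $G$ is bounded in $L^\infty(0,T;L^1)\cap L^1(0,T;L^3)$. Inequality
\eqref{holder} with $f=g=G$, together with \eqref{temp}, shows that $Z$ is bounded
in $L^{5/3}(\Omega_T)$.

\head{Estimate of the velocity.} Let
$\alpha=\frac{2\gamma^-}{\gamma^-+1}\in(\frac53,2)$. The function $\vr^{-1/2}$ is
bounded in $L^\infty(0,T;L^{2\gamma^-})$ and in
$L^{2\gamma^-}(0,T;L^{6\gamma^-})$. Multiplying it by $\sqrt\vr\,\vu$ and by
$\sqrt\vr\,\nabla\vu$, we obtain
\[
\|\vu\|_{L^\infty(0,T;L^\alpha)}+\|\nabla\vu\|_{L^\alpha(0,T;L^{\alpha_1})}\le c,
\qquad\frac1{\alpha_1}=\frac12+\frac1{6\gamma^-}=\frac13+\frac1{3\alpha}.
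\]
Since $W^{1,\alpha_1}\subset L^{3\alpha}$, the function $f=|\vu|^\alpha$ is bounded
in $L^1(0,T;L^3)$. With $g=f$, inequality \eqref{holder} bounds $\vu$ in
$L^{5\alpha/3}(\Omega_T)$.

\head{Estimate of the convective term.} Keep this $f$ and take
\[
g=(\vr|\vu|^2)^\tau\vr^{(1-\tau)\gamma^+}\le\vr|\vu|^2+G,\qquad
\tau=\frac{6\gamma^+-3\alpha}{6\gamma^+-2}\in(0,1).
\]
Then
\[
fg^{2/3}=(\vr|\vu|^3)^{r_0},\qquad
r_0=\frac{4\gamma^++3\alpha(\gamma^+-1)}{9\gamma^+-3}.
\]
So $\vr|\vu|^3$ is bounded in $L^{r_0}(\Omega_T)$. The inequality $r_0>1$ is
equivalent to our assumption $\gamma^-(\gamma^+-3)>5\gamma^+-3$.

\begin{lemma}\label{L:flux}
For some $r>1$, the functions $E$, $\vPi$, $\vc{J}$, $W\vu$, $\vc{Q}$,
$\vr_k\vu$, $\vf_k$, $\vr\vt\omega_k$, $\kappa\nabla\vt$ and $\nabla\vm$ are
bounded in $L^r(\Omega_T)$.
\end{lemma}

\pf By \eqref{kappa}, $|\vf_k|\le\sqrt{2\kappa\sigma}$. Also
$|\kappa\nabla\vt|\le\vt\sqrt{\kappa\sigma}$. Hence each listed function is at most
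a constant times
\[
Z(1+|\vu|)+\vr|\vu|^3
+\sqrt\vr\,(1+|\vu|)\big(\sqrt\vr\,|\nabla\vu|+|\nabla\sqrt\vr|\big)
+(1+\vt)\sqrt\kappa\,\sqrt\sigma .
\]
The first term is bounded in some $L^r$, $r>1$, because
$\frac35+\frac3{5\alpha}<1$. The second was treated above. In each of the last
two, the final factor is bounded in $L^2(\Omega_T)$. The squares of the remaining
factors satisfy
\[
\vr(1+|\vu|)^2\le c(Z+\vr|\vu|^3),\qquad
(1+\vt)^2\kappa\le c(1+\vr^2+\vt^{B+2}),
\]
so they are bounded in some $L^r$, $r>1$, by the preceding estimates and
\eqref{temp}. $\Box$

\subsection{Convergence almost everywhere}

Let $f_j$ be one of the sequences $\vr_{k,j}$, $\vm_j$, $W_j$. It is bounded in
$L^1(0,T;W^{1,1})$. This follows from \eqref{BD} for $\vr_k$, from Lemma
\ref{L:flux} for $\vm$, and for $W$ from
\[
|\nabla W|\le2\vt\sqrt\vr\,|\nabla\sqrt\vr|+c(1+\vr)\sqrt\sigma .
\]
Hence the Fej\'er means of $f_j$ in $x$ approximate $f_j$ in $L^1(\Omega_T)$,
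uniformly in $j$. To prove that $f_j$ is precompact in $L^1(\Omega_T)$, it is
therefore enough to show that each of its Fourier coefficients is precompact in
$L^1(0,T)$.

By \eqref{cons}, \eqref{a3}, \eqref{a4}, \eqref{visc} and Lemma \ref{L:flux}, each
Fourier coefficient of $\vm$, $W$ and $\vr_k+\ep q_k$ is bounded in $W^{1,1}(0,T)$
for large $j$. This space is compactly embedded in $L^1(0,T)$. Moreover,
\eqref{entropy} gives
\begin{equation}\label{relax}
\sup_{t\le T}\|\ep q\|_0\le c\sqrt\ep\to0 .
\end{equation}
Thus, along a subsequence, $\vr_{k,j}$, $\vm_j$ and $W_j$ converge a.e.\ in
$\Omega_T$. The limit densities satisfy $\vr_k\ge0$ and $\sum_k\vr_k=\vr$.

By \eqref{energy} and Fatou's lemma, $\vr>0$ a.e. Hence $\vu_j\to\vu:=\vm/\vr$ a.e.
The nonnegative root $\vt$ of $\vr\vt+\beta\vt^4=W$ depends continuously on
$(\vr,W)$, so also $\vt_j\to\vt$ a.e. Finally, \eqref{entropy} and Fatou's lemma
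give $\vr\log\vt\in L^1(\Omega_T)$, and therefore $\vt>0$ a.e.

\subsection{Passage to the limit in the equations}

Put $U_j=(\vr_{1,j},\dots,\vr_{n,j},\vu_j,\vt_j)$. This sequence and its spatial
gradient are bounded in $L^{3/2}(\Omega_T)$; for the species we use
$\nabla\vr_k=2\sqrt{\vr_k}\,\nabla\sqrt{\vr_k}$. So $\nabla U_j\to\nabla U$ weakly
in $L^{3/2}(\Omega_T)$.

Every function in Lemma \ref{L:flux}, and also $\vm$ and $\sqrt\vr\,\nabla\vu$, has
the form $\Phi(U_j)+\Psi(U_j)\nabla U_j$, with $\Phi$ and $\Psi$ continuous on the
set $\{\vr_k\ge0,\ \vr>0,\ \vt>0\}$. By Egorov's theorem, outside a set of
arbitrarily small measure $\Phi(U_j)$ and $\Psi(U_j)$ converge uniformly to
bounded limits. There the whole expression converges weakly to
$\Phi(U)+\Psi(U)\nabla U$. As it is bounded in $L^r(\Omega_T)$ with $r>1$, it
converges weakly to the same limit in $L^r(\Omega_T)$.

Now multiply \eqref{cons} and \eqref{a4} by a smooth function of $t$ vanishing at
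$T$, integrate by parts in time and let $j\to\infty$. The initial terms converge
by Lemma \ref{L:data}, and the terms with $\ep q_k$ vanish by \eqref{relax}. We
obtain \eqref{wm}--\eqref{ws} for test functions which are trigonometric
polynomials in $x$, and then by density for all smooth ones. Equation \eqref{a1}
passes to the limit in distributions. Since $\nabla\vm\in L^r(\Omega_T)$, it holds
a.e.

The regularity \eqref{class} and $\sqrt\vr\in L^\infty(0,T;W^{1,2})$ follow from
\eqref{energy}, \eqref{entropy}, \eqref{kappa} and \eqref{BD} by weak lower
semicontinuity. This completes the proof of Theorem \ref{main}. $\Box$

\section{On the assumptions on the initial data}\label{S:data}

We do not claim that \eqref{d2} is the weakest possible hypothesis. However,
integrability of the data alone does not suffice.

\begin{prop}\label{counter}
Let $\vm^0=\vc{0}$ and $\vr_k^0=\vr^0/n$. There is no weak solution, for any
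$T>0$, in either of the following cases:
\[
\mbox{\rm(i)}\quad\vr^0=2+\sum_{l\ge1}2^{-l}\cos(8^lx_1),\quad\vt^0=1;\qquad\qquad
\mbox{\rm(ii)}\quad\vr^0=1,\quad\vt^0=0 .
\]
\end{prop}

In both cases $1\le\vr^0\le3$ and $\vt^0$ is bounded, and one of the two
conditions \eqref{d2} holds.

\medskip
\pf Summing \eqref{ws} over $k$ gives the weak continuity equation with the datum
$\vr^0$.

(i) In the class \eqref{class}, $\vr(t)$ and $\vu(t)$ belong to
$W^{1,3/2}\subset L^3$ for a.e.\ $t$. So the product rule applies, and
\[
|\nabla\vr|+|\Div(\vr\vu)|\le\sqrt\vr\cdot\sqrt\vr\,|\Div\vu|
+2\sqrt\vr\,(1+|\vu|)\sum_k|\nabla\sqrt{\vr_k}|\in L^2(0,T;L^1).
\]
The Fourier coefficients of $\vr$ therefore satisfy, for $\xi\ne0$ and a.e.\ $t$,
\[
|\hat\vr(t,\xi)-\hat\vr^0(\xi)|\le c\sqrt t,\qquad
|\hat\vr(t,\xi)|\le c|\xi|^{-1}\|\nabla\vr(t)\|_{L^1}.
\]
Averaging over $0<t<1/|\xi|$ gives $|\hat\vr^0(\xi)|\le c|\xi|^{-1/2}$ for
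$|\xi|\ge1/T$. But at $\xi=(8^l,0,0)$ the coefficient is a fixed nonzero multiple
of $|\xi|^{-1/3}$, a contradiction.

(ii) Test functions independent of $x$ give $\iO\vr=|\Omega|$ and
$\iO E=|\Omega|P(1)$ for a.e.\ $t$. By Jensen's inequality,
$\iO P(\vr)\ge|\Omega|P(1)$. Hence $W=0$, which contradicts $\vt>0$. $\Box$

\end{document}
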